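\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbf F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\lie}{\mathfrak g}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Non-singular mixed identities]{Non-singular word maps and the length of mixed identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

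\begin{abstract}
We show that the image of a non-singular word of length $l$ with constants in $\GL_n(K)$ has diameter at least $n-l^2/4-5$ in the projective rank metric, over every field and with no condition on the critical constants. Hence non-singular mixed identities of finite classical groups of dimension $n$ have length $\Omega(\sqrt n)$. The previous bound was $\Omega(\log n/\log\log n)$.

Polynomial growth is the correct answer: the shortest non-singular mixed identity of $\PSL_n(q)$ has length $(nq)^{\Theta(1)}$. Finally, outside the special characteristics, the simple groups of type $B_m$, $C_m$, $F_4$ and $G_2$ satisfy non-singular mixed identities of length independent of $q$. This disproves a conjecture of Bradford, Schneider and Thom.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a group and let $\F_r$ be free on $x_1,\dots,x_r$. A word with constants $w\in G\ast\F_r$ defines a map $G^r\to G$ by substitution. If $w\neq1$ and this map is trivial, then $w$ is a \emph{mixed identity} for $G$. The \emph{length} of $w$ counts the letters $x_i^{\pm1}$ only. Erasing the constants leaves the \emph{content} $\varepsilon(w)\in\F_r$, and $w$ is \emph{singular} if $\varepsilon(w)=1$. We write $\nu(G)$ for the least length of a non-singular mixed identity for $G$.

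Large groups may have short singular identities: $\PSL_n(q)$ has one of length $O(q)$ for every $n$ \cite{BSTlength}. Non-singular words are more rigid, as Schneider and Thom showed for symmetric groups \cite{ST}. The linear case is due to Bradford, Schneider and Thom \cite{BST}. Their main theorem says that, under a mild proviso, a word of length $l$ can be made to send $d$ given independent vectors to $d$ others whenever $dl$ is smaller than the critical length $|w|_{\rm crit}$ (see Section~\ref{sec:basics}). This gives the word image a diameter of at least $|w|_{\rm crit}/l-1$. For non-singular $w$ they remove the critical constants one at a time and obtain
\[
\diam w(\SL_n(K)^r)\geq \frac{n}{l(1+2l)^{\lfloor l/2\rfloor}}-1,\qquad
\nu(\PSL_n(q))=\Omega\Big(\frac{\log n}{\log\log n}\Big),
\]
where $K$ is finite or $\mathbb C$. Bradford, Ersoy, Schneider and Thom extended the second bound to all classical groups \cite[Theorem~6]{BEST}, and we know of no better one. Qualitative results in infinite dimension are due to Marimon and Pinsker \cite{MP}.

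Our main result, Theorem~\ref{thm:main}, bounds the moments of the number of fixed vectors of a non-singular word at a random argument. The constants are arbitrary. It yields, over every field,
\[
\diam w(\SL_n(K)^r)\geq n-l^2/4-5,
\]
so the diameter is asymptotically maximal as soon as $l=o(\sqrt n)$. It also gives $\nu(G)=\Omega(\sqrt n)$ for all finite simple classical groups of dimension $n$, and shows that the word image has dimension at least $n^2/l^2-l^2/4$. For comparison, Alekseev and Schneider \cite{AS} proved the bound $2(n-1)$, which is sharp when singular words are allowed. For arbitrary words over finite fields, Proposition~\ref{prop:crit} replaces $|w|_{\rm crit}/l-1$ by $|w|_{\rm crit}-l-1$.

Laws of $\PSL_n(q)$ have length $\Omega(q^{\lfloor n/2\rfloor})$ \cite{Had}, so one might expect an exponential lower bound for $\nu$ as well. There is none. In Theorem~\ref{thm:poly} we show that $\nu(\PSL_n(q))$ lies between two fixed powers of $nq$.

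In \cite[Conjecture~1]{BST} it was conjectured that only finitely many non-abelian finite simple groups $G$ have $\nu(G)\leq l$, for each $l$. In \cite{BEST} this was proved for all types except $B_m$, $C_m$, $F_4$ and $G_2$. Call a characteristic \emph{special} if it is $2$ for $B_m,C_m,F_4$, or $3$ for $G_2$. In Section~\ref{sec:chev} we show that the conjecture fails for each of the four types, in every characteristic that is not special. For instance, $\nu(\PSp_4(q))$ is bounded as $q$ runs through the odd prime powers. This also gives a negative answer to \cite[Question~1]{BST}, which asks whether $\nu(G)$ controls the length of the shortest law of $G$. It refutes, too, the conjecture that every mixed identity of an infinite simple locally finite group is singular \cite[Conjectures~3(i)]{BEST}.

Two matters remain open. We do not determine the exponent of $n$ in $\nu(\PSL_n(q))$, and in particular we do not know whether the lower bound can be made linear. Nor do we decide the conjecture for the four types in special characteristic.

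\section{Basic notions}\label{sec:basics}

We use the notation of \cite{BST}. Matrices act on row vectors from the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. A word of length $l$ is written in reduced form as
\[
w=c_0x_{\iota(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}x_{\iota(l)}^{\varepsilon(l)}c_l,\qquad \varepsilon(j)=\pm1 .
\]
An index $1\leq j<l$, and the constant $c_j$, are \emph{critical} if $\iota(j)=\iota(j+1)$ and $\varepsilon(j)=-\varepsilon(j+1)$. The singular words form a normal subgroup of $G\ast\F_r$ containing $G$. Substituting arbitrary words for the variables of a singular word gives a singular word.

For $g,h\in\GL_n(K)$ put
\[
|g|=\min_{\lambda\in K^\times}\rk(g-\lambda),\qquad \dist(g,h)=|g^{-1}h|=\min_{\lambda\in K^\times}\rk(h-\lambda g).
\]
Diameters refer to this pseudometric. The \emph{critical length} $|w|_{\rm crit}$ is the minimum of $n$ and the numbers $|c_j|$ with $j$ critical.

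A \emph{$t$-frame} is a linearly independent $t$-tuple of vectors. By a \emph{classical subgroup} of $\GL_n(q)$ we mean one of the groups $\mathrm{Sp}_n(q)$, $\mathrm{SU}_n(q^{1/2})$, $\Omega^{\epsilon}_n(q)$, where the underlying bilinear or hermitian form is non-degenerate.

\section{Closed trajectories}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $w\in\GL_n(K)\ast\F_r$ be non-singular of length $l\geq2$, let $c\in\GL_n(K)$, and put $Z(h)=\ker(w(h)-c)$. Let $d\geq1$ satisfy $dl<n$.
\begin{enumerate}[\rm(i)]
\item If $K=\Fq$ and $h$ is uniform in $\SL_n(q)^r$, then
$\mathbb E\,|Z(h)|^d\leq16\,q^{d^2l^2/4}$.
\item If $K$ is algebraically closed, then the variety of all $(h,v_1,\dots,v_d)$ with $h\in\SL_n(K)^r$ and $v_1,\dots,v_d\in Z(h)$ has dimension at most $r(n^2-1)+d^2l^2/4$.
\item If $K=\Fq$ and $h$ is uniform in $H^r$ for a classical subgroup $H$, then $\mathbb E\,|Z(h)|\leq 8\,q^{6l^2}$.
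\end{enumerate}
\end{theorem}

We sort the trajectories of fixed vectors by the linear relations that they satisfy. For words without constants this is the method of Ernst-West, Puder and Seidel \cite{EPS}, and Crawley-Boevey \cite{CB} uses a related dimension count for quivers. With constants, the trajectories having given relations form a subspace whose dimension is hard to compute. We bound it in Lemma~\ref{lem:key} by evaluating $w$ over a division ring.

Passing to a conjugate of $wc^{-1}$, we may assume $c=c_0=1$. Let $V=K^n$ and $I=\{1,\dots,d\}\times\{1,\dots,l\}$. For $\gamma=(u_{m,j})\in V^I$ put
\[
u'_{m,1}=u_{m,l}c_l,\qquad u'_{m,j}=u_{m,j-1}c_{j-1}\quad(2\leq j\leq l).
\]
For $\sigma=(m,j)$ set $\iota(\sigma)=\iota(j)$ and
\[
(a_\sigma,b_\sigma)=\begin{cases}(u'_\sigma,u_\sigma)&\text{if }\varepsilon(j)=1,\\ (u_\sigma,u'_\sigma)&\text{if }\varepsilon(j)=-1.\end{cases}
\]
These vectors depend linearly on $\gamma$. We call $\gamma$ \emph{closed} for $h=(h_1,\dots,h_r)$ if $a_\sigma h_{\iota(\sigma)}=b_\sigma$ for all $\sigma$. The map $\gamma\mapsto(u'_{1,1},\dots,u'_{d,1})$ is a linear isomorphism from the space of such $\gamma$ onto $Z(h)^d$.

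Let $I_i=\{\sigma\in I\mid\iota(\sigma)=i\}$. A \emph{type} is a tuple $R=(R_1,\dots,R_r)$ of subspaces $R_i\leq K^{I_i}$. We put $t_i=|I_i|-\dim R_i$ and
\[
L_R=\Big\{\gamma\in V^I\ \Big|\ \sum_{\sigma\in I_i}\mu_\sigma a_\sigma=\sum_{\sigma\in I_i}\mu_\sigma b_\sigma=0\text{ for all }i\text{ and }\mu\in R_i\Big\}.
\]
We say that $\gamma$ \emph{has type} $R$ if, for each $i$, the space $R_i$ is exactly the space of linear relations of $(a_\sigma)_{\sigma\in I_i}$ and also of $(b_\sigma)_{\sigma\in I_i}$. Then $\gamma\in L_R$, and both families span spaces of dimension $t_i$. Every $\gamma$ which is closed for some $h$ has a type, because the $h_i$ are invertible.

\begin{lemma}\label{lem:key}
For every type $R$ we have $\dim L_R\leq n(t_1+\dots+t_r)$.
\end{lemma}

\begin{proof}
By the Mal'cev--Neumann theorem \cite{Neu}, the group algebra $K[\F_r]$ embeds in a division ring $D$ with $K$ in its centre. View $D\otimes_KV=D^n$ as a left $D$-space and extend $a_\sigma,b_\sigma$ linearly. Right multiplication by $x_i$ on $D^n$ is $D$-linear and commutes with all matrices over $K$. So we have a $D$-linear map
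\[
\Psi\colon (D^n)^I\to(D^n)^I,\qquad \gamma\mapsto(a_\sigma x_{\iota(\sigma)}-b_\sigma)_{\sigma\in I}.
\]

We claim that $\Psi$ is injective. If $\Psi(\gamma)=0$, then $u_{m,j}=u'_{m,j}x_{\iota(j)}^{\varepsilon(j)}$ for all $m,j$. Going once around the word, we see that $v=u'_{m,1}$ satisfies
\[
v(1-gC)=0,\qquad\text{where } g=\varepsilon(w),\quad C=c_1\cdots c_l\in\GL_n(K).
\]
As $g\neq1$, the ring $K[g]$ is a polynomial ring. The polynomial $\det(1-gC)$ has constant term $1$, so $1-gC$ is invertible over the field $K(g)\subseteq D$. Hence $v=0$, and then $\gamma=0$.

If $\gamma\in D\otimes_K L_R$, the components of $\Psi(\gamma)$ indexed by $I_i$ satisfy all relations in $R_i$. The tuples in $(D^n)^{I_i}$ with this property form a $D$-space of dimension $nt_i$. Comparing dimensions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $K=\Fq$ and let $h$ be uniform in $H^r$, for any subgroup $H\leq\GL_n(q)$. Let $o(t)$ be the least size of an $H$-orbit of $t$-frames, with $o(0)=1$. A given $\gamma$ of type $R$ is closed for $h$ with probability at most $\prod_io(t_i)^{-1}$. By Lemma~\ref{lem:key},
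\begin{equation}\label{eq:moment}
\mathbb E\,|Z(h)|^d\leq\sum_R\prod_{i=1}^r\frac{q^{nt_i}}{o(t_i)} .
\end{equation}
A type is determined by the subspace $\bigoplus_iR_i$ of $\Fq^{dl}$. The number of $k$-dimensional subspaces is at most $q^{k(dl-k)}\prod_{j\geq1}(1-2^{-j})^{-1}$. Hence the number of types is at most
\[
3.5\,q^{d^2l^2/4}\sum_k2^{-(k-dl/2)^2}<3.5\cdot2.2\,q^{d^2l^2/4}<8\,q^{d^2l^2/4}.
\]

(i) We have $\sum_it_i\leq dl<n$, and $\SL_n(q)$ is transitive on $t$-frames for $t<n$. Therefore
\[
\prod_i\frac{o(t_i)}{q^{nt_i}}=\prod_i\prod_{s<t_i}(1-q^{s-n})\geq1-q^{-n}\sum_i(q^{t_i}-1)\geq1-q^{dl-n}\geq\frac12,
\]
and \eqref{eq:moment} gives the claim.

(ii) Fix $t_1,\dots,t_r$. The types with these parameters form a product of Grassmannians of dimension $\sum_it_i(|I_i|-t_i)\leq d^2l^2/4$. By Lemma~\ref{lem:key}, the $\gamma$ which have such a type form a locally closed set of dimension at most $d^2l^2/4+n\sum_it_i$. For each of them, the tuples $h$ for which it is closed form a coset of a subgroup of codimension $n\sum_it_i$ in $\SL_n(K)^r$. Adding dimensions gives the bound.

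(iii) By \eqref{eq:moment} with $d=1$, it suffices to show $o(t)\geq q^{nt-5t^2}$. We may assume $1\leq t<n/5$. By Witt's theorem, the orbit of a frame under the full isometry group consists of all frames on which the forms take the same values. We count these one vector at a time.

Suppose that $s<t$ vectors, with span $B$, have been chosen. The prescribed pairings with them confine the next vector to a coset of $B^\perp$. Now $B^\perp$ has a non-degenerate subspace of dimension at least $n-2s\geq3$, so it contains a hyperbolic plane $P$. On each coset of $P$, the quadratic or hermitian form (if there is one) takes all its values. This leaves at least $q^{n-s-2}-q^s\geq q^{n-s-3}$ choices outside $B$. Since $H$ has index at most $q^2$ in the isometry group,
\[
o(t)\geq q^{nt-t(t-1)/2-3t-2}\geq q^{nt-5t^2}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not assert the interpolation property of \cite[Theorem~1]{BST}. That property cannot give diameters much above $n/l$, even without constants. Indeed, let $l$ be a power of the characteristic. If $h^l$ acts on a $d$-dimensional subspace as one unipotent Jordan block, then $h-1$ has a nilpotent block of size greater than $l(d-1)$, so $n>l(d-1)$.
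\end{remark}

\section{Diameter and dimension of the word image}

\subsection{The diameter}

\begin{corollary}\label{cor:diam}
Let $K$ be any field and let $w\in\GL_n(K)\ast\F_r$ be non-singular of length $l\geq2$. For every $c\in\GL_n(K)$ there is $h\in\SL_n(K)^r$ with $\dist(w(h),c)\geq n-l^2/4-5$. In particular,
\[
\diam w(\SL_n(K)^r)\geq n-l^2/4-5 .
\]
If $K=\Fq$ and $H$ is a classical subgroup, then $\diam w(H^r)\geq n-6l^2-3$.
\end{corollary}

\begin{proof}
We may assume $l<n$. Put $k=\lceil l^2/4\rceil+5$, and call $h$ bad if $\dim\ker(w(h)-\lambda c)\geq k$ for some $\lambda\in K^\times$. If $h$ is not bad, then $\dist(w(h),c)\geq n-k+1>n-l^2/4-5$.

For $K=\Fq$, Theorem~\ref{thm:main}(i) with $d=1$ shows that $h$ is bad with probability at most $16(q-1)q^{l^2/4-k}<1$. For infinite $K$, apply Theorem~\ref{thm:main}(ii) over $\overline K$ to each $\lambda c$. The bad $h$ lie in a subvariety of codimension at least $k-l^2/4-1>0$, whereas $\SL_n(K)^r$ is Zariski dense. For classical subgroups use part (iii) and $k=6l^2+4$.
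\end{proof}

A mixed identity of a simple classical group lifts to a word with scalar values, whose image has diameter $0$. Odd-dimensional orthogonal groups in characteristic $2$ are symplectic groups of one dimension less. We obtain the following.

\begin{corollary}\label{cor:length}
Let $n\geq5$. Then $\nu(\PSL_n(q))\geq2\sqrt{n-5}$, and every other finite simple classical group $G$ of dimension $n$ has $\nu(G)\geq\sqrt{(n-4)/6}$.
\end{corollary}

For singular words the critical length has to appear, since the image of $c^x$ has diameter at most $2|c|$. However, one need not divide it by $l$. The proof exposes a random trajectory step by step, as in \cite{LS,EJ}.

\begin{proposition}\label{prop:crit}
Every $w\in\GL_n(q)\ast\F_r$ of length $l\geq1$ satisfies $\diam w(\SL_n(q)^r)\geq|w|_{\rm crit}-l-1$.
\end{proposition}

\begin{proof}
Put $\kappa=|w|_{\rm crit}$. We may assume $l+1<\kappa\leq n$. Fix $c\in\GL_n(q)$ and $v\neq0$, and reveal a uniform $h\in\SL_n(q)^r$ along the trajectory of $v$. Call step $j$ \emph{free} if its input is outside the span of the vectors on which $h_{\iota(j)}^{\varepsilon(j)}$ is already known. The first step is free. If steps $1,\dots,j$ are free, the output $z$ of step $j$ is uniform on a set of at least $q^n/2$ vectors.

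For non-critical $j$, step $j+1$ is free unless $zc_j$ lies in a subspace of dimension at most $j$ that does not depend on $z$. For critical $j$, it is free unless $z(c_j-\lambda)\in B$ for some $\lambda\in\Fq$, where $B$ does not depend on $z$ and $\dim B\leq j-1$. In both cases at most $q^{j+n-\kappa}$ vectors $z$ are excluded. If all steps are free, at most $q$ values of the last output give $vw(h)\in\Fq vc$. Hence
\[
\mathbb P\big(vw(h)\in\Fq vc\big)\leq2q^{-\kappa}\Big(q+\sum_{j=1}^{l-1}q^j\Big)\leq2q^{l-\kappa}.
\]
So for some $h$, the matrix $w(h)c^{-1}$ has fewer than $2q^{n+l-\kappa}$ non-zero eigenvectors in $\Fq^n$. Its eigenspaces then have dimension at most $n+l-\kappa+1$.
\end{proof}

\subsection{Fibres and dimension}

\begin{corollary}
Let $w\in\GL_n(K)\ast\F_r$ be non-singular of length $l\geq2$. If $K=\Fq$, then $w$ takes each value on at most a proportion $16\,q^{l^2/4-n^2/l^2}$ of $\SL_n(q)^r$. If $K$ is algebraically closed, then every fibre has codimension at least $n^2/l^2-l^2/4$, and
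\[
\dim w(\SL_n(K)^r)\geq n^2/l^2-l^2/4 .
\]
\end{corollary}

\begin{proof}
We may assume $l^2<2n$. Take $d=\lceil2n/l^2\rceil-1$, so that $d\geq1$ and $dl<n$. On the fibre over $c$ we have $\dim Z(h)^d=dn$. Now apply Theorem~\ref{thm:main}(i) and (ii), noting that
\[
dn-\frac{d^2l^2}4=\frac{n^2}{l^2}-\frac{l^2}4\Big(d-\frac{2n}{l^2}\Big)^2\geq\frac{n^2}{l^2}-\frac{l^2}4.\qedhere
\]
\end{proof}

\section{Identities of polynomial length for $\PSL_n(q)$}

\begin{theorem}\label{thm:poly}
There are absolute constants $c,C>0$ such that, for all $n\geq2$ and all prime powers $q$,
\[
c\,(nq)^{1/3}\leq\nu(\PSL_n(q))\leq(nq)^C .
\]
\end{theorem}

We imitate Gaussian elimination by singular words. Computing with commutators is an idea of Barrington \cite{Bar} and of Ben-Or and Cleve \cite{BC}. The final step, from a set of positive density to the whole group, follows Kozma and Thom \cite{KT}.

Let $G=\SL_n(q)$ with $n\geq6$. Write $\be_i$ for the standard column vectors and $e_{ij}(a)=1+a\be_i\be_j^{T}$. Let $\Omega\subseteq G$. The \emph{cost} of a function $f\colon\Omega\to\Fq$ is the least length of a singular word $s\in G\ast\langle x\rangle$ with $s(h)=e_{12}(f(h))$ for all $h\in\Omega$. Conjugating by a constant, we may replace $e_{12}$ by any $e_{ij}$ with $i\neq j$. Constant functions have cost $0$. A unitriangular matrix whose entries have cost at most $L$ is a product of elementary matrices with these entries. It is therefore given on $\Omega$ by a singular word of length at most $n^2L$.

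\begin{lemma}\label{lem:read}
Let $\Omega_1$ be the set of $h\in G$ such that the first two columns of $h^{-1}$ both begin with $1,0,0$. Then $|\Omega_1|\geq q^{-7}|G|$, and on $\Omega_1$ every entry of $h$ has cost at most $8$.
\end{lemma}

\begin{proof}
The two columns are uniformly distributed among the independent pairs, and $q^{n-3}(q^{n-3}-1)\geq q^{2n-7}$ such pairs satisfy the condition.

To compute $h_{jb}$, choose $a\in\{1,2\}$ with $a\neq j$, and write $\{2,3\}=\{i,i'\}$ with $i\neq b$. Then $\tau=e_{aj}(1)^h=1+\varphi z$, where $\varphi$ is column $a$ of $h^{-1}$ and $z$ is row $j$ of $h$. Using $\varphi_i=0$ and then $\varphi_1=1$, we get
\begin{align*}
\rho\coloneqq e_{bi}(-1)\,\tau\,e_{bi}(1)\,\tau^{-1}&=1+h_{jb}\,\varphi\be_i^T,\\
\rho^{-1}e_{i'1}(1)\,\rho\,e_{i'1}(-1)&=e_{i'i}(h_{jb}).
\end{align*}
The last expression is a singular word of length at most $8$ in $h$.
\end{proof}

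\begin{lemma}\label{lem:arith}
Consider matrix-valued functions on $\Omega$ with at most $n$ rows and columns, whose entries have cost at most $L$.
\begin{enumerate}[\rm(i)]
\item The entries of a sum of $N$ such matrices have cost at most $NL$. Those of a product of $N$ such matrices have cost at most $4n^2(2N)^5L$.
\item If such a matrix $A$ has size $k\times k$ with $k<n$ and is invertible throughout $\Omega$, then the entries of $A^{-1}$ have cost at most $(nq)^{O(1)}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim on sums is clear. Put $b=\lfloor n/3\rfloor$ and single out three disjoint blocks of $b$ coordinates. For a $b\times b$ matrix $M$, let $E_{ij}(M)$ be the corresponding block elementary matrix, and define the \emph{block cost} of $M$ using $E_{12}(M)$. It is at most $b^2$ times the largest cost of an entry. Since
\[
[E_{13}(M),E_{32}(M')]=E_{12}(MM'),
\]
the block cost of $MM'$ is at most twice the sum of the block costs of $M$ and $M'$. Multiplying on both sides by constant matrix units shows that each entry has cost at most four times the block cost.

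Pad all matrices with zeros to $5\times5$ arrays of $b\times b$ blocks. Multiplying two such arrays increases the largest block cost by a factor of at most $20$. Multiplying $N$ of them along a balanced binary tree increases it by a factor of at most $20^{\lceil\log_2N\rceil}\leq(2N)^5$.

(ii) We use Chistov's formula \cite{Chi}. Let $A_j$ be the leading $j\times j$ block of $A$. By Cramer's rule,
\[
g_j(t)\coloneqq\sum_{i\geq0}(A_j^i)_{jj}\,t^i=\frac{\det(1-tA_{j-1})}{\det(1-tA_j)},\qquad\text{so}\quad\prod_{j=1}^kg_j(t)=\frac1{\det(1-tA)} .
\]
Let $J$ be the nilpotent Jordan block of size $k+1$ and put $T=\prod_jg_j(J)$. Then $T^{-1}=\sum_{i=0}^k(1-T)^i$ has the corner entry $(-1)^k\det A$. A bounded number of applications of (i) shows that $\det A$ has cost $n^{O(1)}L$. The same holds for all minors of $A$, and $A^{-1}=(\det A)^{q-2}\operatorname{adj}A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
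Every mixed identity of $\PSL_n(q)$ has length $\Omega(q)$, uniformly in $n$ \cite{BSTlength}. Together with Corollary~\ref{cor:length} this gives the lower bound, since $\max\{\sqrt n,q\}\geq(nq)^{1/3}$. For $n\leq5$, the word $x^{|\SL_n(q)|}$ gives the upper bound. So let $n\geq6$, and write $n=s+2k$ with $s\in\{0,1\}$.

Let $\Omega_2$ consist of those $h\in G$ whose leading minor of size $s+k$ is non-zero and which, if $s=1$, have $h_{11}=1$. The first $s+k$ rows of a random $h$ form a uniform frame, and a uniform square matrix is invertible with probability greater than $1/4$. Hence $\Omega_2$ has density at least $1/(4q)\geq q^{-3}$. By averaging, there is $a\in G$ such that $\Omega=\Omega_2\cap\Omega_1a$ has density at least $q^{-10}$. By Lemmas~\ref{lem:read} and~\ref{lem:arith}, the entries of $h=(ha^{-1})a$ have cost $n^{O(1)}$ on $\Omega$.

For $h\in\Omega$, block elimination gives
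\[
h=U_-\diag(1_s,A,S)\,U_+,
\]
where $U_\pm$ are block unitriangular and $A,S\in\GL_k(q)$. The matrices $U_\pm$, $A$ and $A^{-1}$ arise from blocks of $h$ by a bounded number of sums and products and one inversion. So their entries have cost $(nq)^{O(1)}$. Moreover,
\[
\begin{pmatrix}A&0\\0&A^{-1}\end{pmatrix}=
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-A^{-1}&1\end{pmatrix}
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Thus there is a word $g(x)$ with content $x$ and of length $(nq)^{O(1)}$ such that, for $h\in\Omega$,
\[
g(h)=\diag(1_s,A,A^{-1})^{-1}\,U_-^{-1}hU_+^{-1}=\diag(1_{s+k},AS).
\]
Choose a signed permutation matrix $p\in G$ that moves the last $k$ coordinates to the first $k$. Then $u(x,y)=[g(x),g(y)^p]$ has content $[x,y]$ and vanishes on $\Omega\times\Omega$.

Let $N$ be the least power of $2$ with $N\geq2n^2q^{21}$. Then $|G|^2(1-q^{-20})^N<1$. So a random choice shows that there are $a_j,b_j\in G$, for $1\leq j\leq N$, such that at each point of $G^2$ some $u(xa_j,yb_j)$ vanishes. Take new variables $z_1,\dots,z_N$, and let $w$ be the iterated commutator of the words $u(xa_j,yb_j)^{z_j}$ along a balanced binary tree. Then $w$ vanishes on $G$ and has length at most $N^2(|u|+2)=(nq)^{O(1)}$, where $|u|$ is the length of $u$. Its content is the same commutator of the elements $[x,y]^{z_j}$. These freely generate a free group, so the content is non-trivial. Finally, $w$ descends to $\PSL_n(q)$.
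\end{proof}

\section{Groups with two root lengths}\label{sec:chev}

Let $\Phi$ be one of the root systems $B_m$, $C_m$ ($m\geq2$), $F_4$, $G_2$, and let $\bG$ be the adjoint Chevalley group scheme of type $\Phi$. For a commutative ring $R$, let $\mathbf E(R)\leq\bG(R)$ be generated by the root elements $u_\delta(f)$ with $\delta\in\Phi$ and $f\in R$. For a field $K$ with at least four elements, $\Phi(K)\coloneqq\mathbf E(K)$ is the simple Chevalley group. We refer to \cite{Car} for the commutator formula and the Bruhat decomposition.

\begin{theorem}\label{thm:chev}
Let $K$ be an infinite field whose characteristic is not special for $\Phi$. If $\Phi(K)$ has a mixed identity, then it has a non-singular one.
\end{theorem}

The plan is to show that singular words produce all of $\mathbf E(R)$, where $R$ is the coordinate ring of $\bG\times\bG$ over $K$, and then to apply the following result. It extends a theorem of Bak \cite{Bak}.

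\begin{theorem}[Hazrat--Vavilov \cite{HV}]\label{thm:HV}
Let $\bG$ be a Chevalley group scheme with irreducible root system of rank at least $2$. Let $R$ be a commutative ring of finite Bass--Serre dimension, for instance a finitely generated algebra over a field. Then $\mathbf E(R)$ is normal in $\bG(R)$, and the quotient is nilpotent-by-abelian.
\end{theorem}

The idea of extracting root elements by means of an identity with constants is due to Stepanov \cite{Ste}, who used it to describe overgroups of elementary groups in the types $B_m$, $C_m$ and $F_4$. We give a direct argument that includes $G_2$.

Fix $K$ as in Theorem~\ref{thm:chev}, and put $G=\Phi(K)$ and $R=K[\bG\times\bG]$. The group $G$ is Zariski dense in $\bG$, so we treat elements of $R$ as functions on $G^2$. The adjoint action $v\mapsto v.g$ on the Lie algebra $\lie$ embeds $\bG$ as a closed subgroup of $\SL(\lie)$. This module is irreducible, because the characteristic is not special. We denote the root vectors by $e_\delta$, and write $X_\delta=u_\delta(K)$.

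Let $\alpha$ be the highest root and put $\deg\delta=\langle\delta,\alpha^\vee\rangle$. Only $\pm\alpha$ have degree $\pm2$, and positive roots have non-negative degree. If $\deg\delta\geq0$, then $X_\delta$ centralizes $X_\alpha$ and normalizes $Q=\langle X_\gamma\mid\deg\gamma>0\rangle$. The group $Q/X_\alpha$ is the direct product of the $X_\gamma$ with $\deg\gamma=1$. If $g\in Q$ has $\gamma$-coordinate $g_\gamma$, then
\begin{equation}\label{eq:heis}
[g,u_{\alpha-\gamma}(1)]=u_\alpha(N_\gamma g_\gamma).
\end{equation}
Here $N_\gamma=\pm1$ for long $\gamma$. For short $\gamma$ it is $\pm3$ in type $G_2$ and $\pm2$ otherwise. Thus $N_\gamma\neq0$ in $K$.

Let $M_\delta$ be the set of $f\in R$ such that $u_\delta(f)$ is the word map of a singular word in $G\ast\langle x,y\rangle$. It is an additive group containing $K$, and it depends only on the length of $\delta$. Put $M=M_\alpha$.

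\begin{lemma}\label{lem:ring}
$M$ is a $K$-subalgebra of $R$, and $M\subseteq M_\delta$ for every root $\delta$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi\neq G_2$. For a suitable long root $\beta$ and short root $\gamma$,
\[
[u_\beta(f),u_\gamma(g)]=u_{\beta+\gamma}(\pm fg)\,u_{\beta+2\gamma}(\pm fg^2),
\]
and the two factors commute. Let $f\in M$ and $g\in M_\gamma$. Comparing the formula for $g$ and for $-g$ gives $2fg\in M_\gamma$ and $2fg^2\in M$. The choice $g=1/2$ shows $M\subseteq M_\gamma$. The choice $f=1/4$ shows $g^2/2\in M$, and then $g=((g+1)^2-g^2-1)/2\in M$. So $M=M_\gamma$, and $2fg\in M$ for all $f,g\in M$. Taking $g=1/4$ shows that $M$ is closed under halving, hence under multiplication.

In type $G_2$ the long roots form a system of type $A_2$, so $M$ is a $K$-algebra. Let $\beta$ and $\gamma$ be the long and the short simple root, and let $f\in M$ and $\lambda\in K^\times$. Then $[u_\beta(f/\lambda),u_\gamma(\lambda)]$ is the product of $u_{\beta+\gamma}(\pm f)u_{\beta+2\gamma}(\pm\lambda f)$ and of long root elements with arguments in $M$. Comparing two values $\lambda\neq\lambda'$ gives $(\lambda-\lambda')f\in M_\gamma$. Hence $M\subseteq M_\gamma$.
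\end{proof}

Let $\theta(g)$ be the coefficient of $e_{-\alpha}$ in $e_\alpha.g$. The next lemma is a form of an argument of Tomanov \cite{Tom} and Gordeev \cite{Gor}.

\begin{lemma}\label{lem:small}
If $G$ has a mixed identity, then there is $c\in G\setminus\{1\}$ with $\theta(c^h)=0$ for all $h\in G$.
\end{lemma}

\begin{proof}
On $\lie$, the element $u_\alpha(\lambda)$ is a polynomial of degree $2$ in $\lambda$. Its leading coefficient $\pi$ sends $e_{-\alpha}$ to $-e_\alpha$ and kills all other weight spaces. Substituting $a_iu_\alpha(\lambda)b_i$ for $x_i$ in a mixed identity of length $l$ gives
\[
g_0u_\alpha(\pm\lambda)g_1\cdots g_{l-1}u_\alpha(\pm\lambda)g_l=1\qquad(\lambda\in K).
\]
The coefficient of $\lambda^{2l}$ is $\pm\theta(g_1)\cdots\theta(g_{l-1})\,g_0\pi g_l$, and it must vanish for all $a_i,b_i\in G$. Since $\bG^{2r}$ is irreducible, one factor $\theta(g_j)$ vanishes identically. If $j$ were not critical, $g_j$ would range over all of $G$, on which $\theta$ is not zero. So $j$ is critical, and $g_j$ ranges over the conjugates of $c_j\neq1$.
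\end{proof}

\begin{lemma}\label{lem:extract}
If $G$ has a mixed identity, then there are a function $F\in M$ of $x$ alone, an element $h_0\in G$, a root $\delta$ and $a\in K^\times$ such that $F(h_0u_\delta(\lambda))=a\lambda$ for all $\lambda\in K$.
\end{lemma}

\begin{proof}
Take $c$ as in Lemma~\ref{lem:small} and consider the singular word $t(x)=u_\alpha(1)^{c^x}$. It satisfies
\begin{equation}\label{eq:equiv}
t(hg)=t(h)^g\qquad\text{whenever $g\in G$ centralizes $X_\alpha$.}
\end{equation}
Let $U$ be generated by the positive root subgroups. The Bruhat decomposition of $c^h$ shows that $t(h)=u_\beta(a)^v$ for some long root $\beta$, some $a\neq0$ and some $v\in U$. As $\theta(c^h)=0$, we have $\beta\neq-\alpha$. Let $j$ be the least value of $\deg\beta$ as $h$ varies. If $j=2$, all conjugates of $c$ would normalize $X_\alpha$, which is impossible since $G$ is simple. So $j\in\{-1,0,1\}$. By \eqref{eq:equiv} we may choose $h_0$ with $t(h_0)=u_\beta(a)$ and $\deg\beta=j$.

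By \eqref{eq:heis} and Lemma~\ref{lem:ring}, the degree-one coordinates of a singular word with values in $Q$ belong to $M$. We find $F$ among such coordinates.

\emph{Case 1: $j=1$.} Then $t$ takes values in $Q$. Since $\Phi$ is not of type $A$, the roots of degree $0$ span $\alpha^\perp$. So one of them, say $\delta$, has $(\beta,\delta)<0$. Then $\beta+\delta$ is a root, and $\beta-\delta$ is not, because $\beta$ is long. By \eqref{eq:equiv} and the commutator formula, the $(\beta+\delta)$-coordinate of $t(h_0u_\delta(\lambda))$ is $\pm a\lambda$.

\emph{Case 2: $j=-1$.} The word $t'=[u_\alpha(1),t]$ takes values in $Q$ and satisfies \eqref{eq:equiv}. Moreover $t'(h_0)=u_{\alpha+\beta}(\pm a)$, where $\alpha+\beta$ is a long root of degree $1$. The argument of Case~1 applies to $t'$.

\emph{Case 3: $j=0$.} Then all values of $t$ normalize $Q$. The span of the roots of non-zero degree is invariant under the Weyl group, so $\beta$ is not orthogonal to it. Hence there is a root $\gamma$ of degree $1$ with $\langle\gamma,\beta^\vee\rangle=-1$. The word $s=[u_\gamma(1),t]$ takes values in $Q$. The group $\langle X_\beta,X_{-\beta}\rangle$ acts on the image of $X_\gamma X_{\gamma+\beta}$ in $Q/X_\alpha$ as $\SL_2$ acts on its natural module. On this module,
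\[
t(h_0u_{-\beta}(\lambda))=u_\beta(a)^{u_{-\beta}(\lambda)}
\]
has the diagonal entries $1\pm a\lambda$. So the $\gamma$-coordinate of $s(h_0u_{-\beta}(\lambda))$ is $\pm a\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chev}]
Take $F$ and $h_0$ from Lemma~\ref{lem:extract}. Let $\ell\in\lie^\ast$ be the differential of $g\mapsto F(h_0g)$ at the identity. By that lemma, $\ell\neq0$.

The set $M$ is stable under substitution of words for the variables. So for each $\lambda\in K$ it contains the function $x\mapsto F(h_0u_\alpha(\lambda)^x)$. This is a polynomial in $\lambda$ with coefficients in $R$. Since $K$ is infinite and $M$ is a $K$-space, every coefficient lies in $M$. The linear coefficient is $x\mapsto\ell(e_\alpha.x)$. Now substitute $axb$ for $x$, with $a,b\in G$. As $\lie$ and $\lie^\ast$ are irreducible, $M$ contains all matrix coefficients of $x$ on $\lie$, and likewise those of $y$. They generate $R$, so $M=R$ by Lemma~\ref{lem:ring}. By the same lemma, every element of $\mathbf E(R)$ is the word map of a singular word.

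Let $\xi,\eta\in\bG(R)$ be the two projections $\bG\times\bG\to\bG$. By Theorem~\ref{thm:HV}, the group $\bG(R)/\mathbf E(R)$ is solvable. So there is a non-trivial $v\in\F_2$, far down the derived series, with $v(\xi,\eta)\in\mathbf E(R)$. Let $s$ be a singular word with the same word map as $v$. Then $vs^{-1}$ is a mixed identity with content $v$.
\end{proof}

We combine this with two results of \cite[Theorems~1 and~2]{BEST}, which build on \cite{Gor}. The groups $\Phi(K)$ have mixed identities for all infinite locally finite fields $K$, and the groups $\Phi(\Fq)$ have mixed identities of length bounded independently of $q$.

\begin{corollary}\label{cor:counter}
Let $\Phi$ be one of $B_m$, $C_m$ $(m\geq2)$, $F_4$, $G_2$. Then $\nu(\Phi(\Fq))$ is bounded as $\Fq$ runs through the finite fields of non-special characteristic. For every infinite locally finite field $K$ of non-special characteristic, the simple locally finite group $\Phi(K)$ has a non-singular mixed identity.
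\end{corollary}

\begin{proof}
The second claim is immediate from Theorem~\ref{thm:chev}. Suppose that $\nu(\Phi(\mathbb F_{q_i}))\to\infty$ along a sequence of admissible fields, so that $q_i\to\infty$. A non-principal ultraproduct $K$ of these fields is infinite and of non-special characteristic. By the Bruhat decomposition, each element of a Chevalley group of type $\Phi$ over a field is a product of boundedly many root elements. Hence $\Phi(K)$ is the ultraproduct of the groups $\Phi(\mathbb F_{q_i})$.

The mixed identities of bounded length have the same shape for almost all $i$, and their critical constants are non-trivial. So they define a mixed identity of $\Phi(K)$. By Theorem~\ref{thm:chev}, this group has a non-singular mixed identity. By \L o\'s's theorem, almost all $\Phi(\mathbb F_{q_i})$ have one of the same content and no greater length. This is a contradiction.
\end{proof}

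By Jones's theorem \cite{Jon}, the shortest laws of these finite groups have unbounded length. So \cite[Question~1]{BST} has a negative answer. Away from the special characteristics, we can also say exactly what replaces the conjecture.

\begin{corollary}
Let $\mathcal F$ be a family of pairwise non-isomorphic non-abelian finite simple groups, none of type $B_m$, $C_m$, $F_4$ or $G_2$ in special characteristic. Then $\nu$ is bounded on $\mathcal F$ if and only if all but finitely many members of $\mathcal F$ are of type $B_m$, $C_m$ $(m\geq2)$, $F_4$ or $G_2$, with $m$ bounded.
\end{corollary}

\begin{proof}
Sufficiency is Corollary~\ref{cor:counter}. For necessity we use the classification of finite simple groups. Suppose that $\nu$ is bounded. Then $\mathcal F$ contains only finitely many alternating groups by \cite{ST}, and its members of Lie type have bounded rank by Corollary~\ref{cor:length}. For each Lie type other than those listed, the length of the shortest mixed identity tends to infinity with $q$, by \cite[Theorem~2]{BEST}.
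\end{proof}

\begin{remark}
Gordeev, Kunyavski\u{\i} and Plotkin \cite{GKP} proved that non-singular word maps with generic constants on simple algebraic groups are dominant. By \cite{Gor} and Theorem~\ref{thm:chev}, genericity cannot be dropped: already on $\PSp_4(\mathbb C)$ there is a non-singular word map which is constant.
\end{remark}

\end{document}
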